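\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Incompleteness of $p$-Laplacian eigenfunctions]{Incompleteness of the eigenfunctions of the one-dimensional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet eigenfunctions of the $p$-Laplacian on an interval are known to form a basis of $L^2$ unless $p$ is very close to $1$, and it has been an open problem whether they do so for every $p>1$.
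We show that they do not: for all $p$ sufficiently close to $1$ their closed span has infinite codimension.
We also find the sharp asymptotics of the Sobolev exponent at which the basis property is restored.
Incompleteness is further obtained for $p$-cosine functions at both ends of the range of $p$, and for Jacobian elliptic functions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Expansion in eigenfunctions is a basic tool for linear boundary value problems, and it is natural to ask how much of it survives for nonlinear operators.
The model case is the one-dimensional $p$-Laplacian with $p\in(1,\infty)$,
\begin{equation}\label{eq:EV}
(|u'|^{p-2}u')'+\mu|u|^{p-2}u=0 \quad\text{in }(0,1),\qquad u(0)=u(1)=0,
\end{equation}
whose solutions are given by generalized trigonometric functions \cite{El,Li}.

\begin{definition}[$p$-Sine and $p$-cosine functions]
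Let
\[
\pi_p:=2\int_0^1(1-t^p)^{-1/p}\,dt=\frac{2\pi}{p\sin(\pi/p)}.
\]
On $[0,\pi_p/2]$ let $\sin_p$ be the inverse of $u\mapsto\int_0^u(1-t^p)^{-1/p}dt$.
Extend it to $\R$ as an odd function symmetric about $\pi_p/2$, and let $\cos_p:=\sin_p'$.
We write
\[
S_{p,n}(x):=\sin_p(n\pi_px),\qquad C_{p,n}(x):=\cos_p(n\pi_px).
\]
\end{definition}

The eigenfunctions of \eqref{eq:EV} are exactly the nonzero multiples of $S_{p,n}$, $n\geq1$.
In 2006 Binding, Boulton, \v{C}epi\v{c}ka, Dr\'abek and Girg \cite{BBCDG} discovered that, for $p$ above a certain threshold, these functions form a Riesz basis of $L^2(0,1)$ and a Schauder basis of $L^r(0,1)$, $1<r<\infty$.
Their argument was amended and extended in \cite{BE,EGL12}.
Boulton--Lord \cite{BL} brought the threshold for the Riesz basis property down to about $1.044$, and Boulton--Melkonian \cite{BM19} lowered it further.
For the $p$-cosine functions the basis property is known in an interval around $p=2$ \cite{EGL14,BM16}.

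However, to our knowledge it has remained undecided whether $\{S_{p,n}\}$ is a basis, or at least complete, for \emph{every} $p>1$.
The known criteria require a few Fourier coefficients of $S_{p,1}$ to dominate all the others.
This becomes impossible as $p\to1$, because $S_{p,1}$ tends to the square wave, whose coefficients are not summable.

In this paper we settle the problem in the negative.
Namely, (i) we prove that the eigenfunctions are incomplete for all $p$ near $1$, and (ii) we measure this failure sharply in the Sobolev scale.
Moreover, we prove incompleteness (iii) for $p$-cosine functions and (iv) for Jacobian elliptic functions.

Our first result is the following.

\begin{theorem}[Incompleteness of eigenfunctions]\label{thm:sine}
There is $p_0>1$ such that for every $p\in(1,p_0)$ the continuous functions $g:[0,1]\to\R$ satisfying
\[
\int_0^1 g\,S_{p,n}\,dx=0\qquad\text{for all }n\geq1
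\]
form an infinite-dimensional space.
In particular, the closed span of the eigenfunctions of \eqref{eq:EV} has infinite codimension in $W^{1,p}_0(0,1)$ and in every $L^r(0,1)$, $1\leq r<\infty$.
\end{theorem}

\begin{remark}
This property is not inherited from the limit $p=1$.
The dilates of the square wave are complete in $L^2(0,1)$, although they do not form a Riesz basis, cf.\ \cite{Wi,HLS}.
\end{remark}

Next we ask how much the norm must be weakened in order to recover a basis.
For $s\in\R$ let $H^s$ be the completion of the sine polynomials in the norm
\[
\Big\|\sum_{n\geq1}b_n\sin(n\pi x)\Big\|_{H^s}^2:=\sum_{n\geq1}n^{2s}|b_n|^2 .
\]
Thus $H^0=L^2(0,1)$, and $H^{-s}$ is dual to $H^s$ under the $L^2$-pairing.

\begin{theorem}[Optimal Sobolev threshold]\label{thm:threshold}
For each $p\in(1,\infty)$ there is a number $\sigma(p)\in[0,\infty)$ with the following properties.
\begin{itemize}
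\item[(i)] If $0\leq s<\sigma(p)$, then the continuous functions in $H^s$ that are $L^2$-orthogonal to all $S_{p,n}$ form an infinite-dimensional space. Hence $\{S_{p,n}\}$ is incomplete in $H^{-s}$.
\item[(ii)] If $s>\sigma(p)$, then $\{n^sS_{p,n}\}_{n\geq1}$ is a Riesz basis of $H^{-s}$.
\end{itemize}
Furthermore,
\begin{equation}\label{eq:asymptotic}
\sigma(p)=\Big(\frac4\pi-1+o(1)\Big)\frac{\log\log\frac1{p-1}}{\log\frac1{p-1}}\qquad\text{as }p\downarrow1.
\end{equation}
\end{theorem}

The $p$-sine functions form a basis for all large $p$.
The $p$-cosine functions behave differently.

\begin{theorem}[Incompleteness of $p$-cosine functions]\label{thm:cosine}
There are $1<p_0<p_1<\infty$ such that for every $p\in(1,p_0)\cup(p_1,\infty)$ the continuous functions orthogonal to all $C_{p,n}$, $n\geq0$, form an infinite-dimensional space.
\end{theorem}

Our method also applies to the Jacobian elliptic function $\sn(\cdot,q)$ of modulus $q$, which describes the tangential angle of Euler's wavelike elastica.
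Let $K(q)$ be the complete elliptic integral of the first kind.
Craven \cite{Cr} proved that $\{\sn(2nK(q)x,q)\}_{n\geq1}$ is complete in $L^2(0,1)$ for $q\leq0.99$; see also \cite{Ta}.
Some restriction of this kind is necessary.

\begin{theorem}[Jacobian elliptic functions]\label{thm:jacobi}
For all $q<1$ sufficiently close to $1$, the continuous functions orthogonal to all $\sn(2nK(q)x,q)$, $n\geq1$, form an infinite-dimensional space.
\end{theorem}

\begin{remark}
We do not compute numerical values of $p_0$ and $p_1$, nor do we determine the exact set of exponents for which the basis property holds.
\end{remark}

We close the introduction with an outline of the proofs and of the origin of their ingredients.

In Section \ref{sect:dual} we use an analogue of the main device of Miura--Yoshizawa's classification of planar $p$-elasticae \cite{MY}, which goes back to Shioji--Watanabe \cite{SW}.
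There the curvature $k$ is replaced by $w=|k|^{p-2}k$, which solves a regular equation, and the singular behavior of $k$ is then read off from $|k|=|w|^{1/(p-1)}$.
The corresponding variable for \eqref{eq:EV} is $w=|u'|^{p-2}u'$; it also underlies the classical duality between conjugate exponents \cite{Li}.
We use it to control the singular limits in $p$.
It gives the boundary layer of $\sin_p$ as $p\to1$ with an explicit error, and it exhibits $\cos_p$ for large $p$ as a small power of the same layer.

In Section \ref{sect:dirichlet} we translate completeness into a question on zeros of Dirichlet series, following Wintner \cite{Wi} and Hedenmalm--Lindqvist--Seip \cite{HLS}.
The boundary layer makes the series of $\sin_p$ a smooth truncation of the Riemann zeta function.
This connects our problem with Tur\'an's question \cite{Tu} on zeros of $\sum_{n\leq N}n^{-z}$ in $\re z>1$.
For those sums the constant $4/\pi-1$ is due to Montgomery \cite{Mo} and Montgomery--Vaughan \cite{MV01}.

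In Section \ref{sect:threshold} we prove \eqref{eq:asymptotic}.
The upper bound rests on a mean value estimate from \cite{MV01}.
For the lower bound we use Montgomery's choice of phases, but replace his contour integration by a variation of the values at large primes.
The idea of altering a multiplicative function at large primes appears in Granville--Soundararajan \cite{GS}.
A second variation of this type proves Theorem \ref{thm:cosine} in Section \ref{sect:cosine}.
The facts quoted from number theory are stated in Appendix \ref{sect:tools}.

Throughout, $\ell$ denotes a prime, $p':=p/(p-1)$, and $A\ll B$ means $|A|\leq CB$ for a constant $C$.

\section{The dual variable and the boundary layer}\label{sect:dual}

In this section we compute the Fourier coefficients of $\sin_p$ and $\cos_{p'}$ up to errors that are small as $p\to1$.
Put
\[
\ve:=p-1,\qquad N:=\pi_p/\pi,
\]
so that $N\sim 2/(\pi\ve)$ as $\ve\to0$.
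Let $u:=\sin_p$ on $[0,\pi_p/2]$ and $u:=1$ on $[\pi_p/2,\infty)$.
Then $u'=(1-u^p)^{1/p}$ on $[0,\infty)$, so $u$ is concave and $u(y)\leq y$.

\subsection{The transformed equation}

The function $w:=(u')^{p-1}=(1-u^p)^{1/p'}$ satisfies
\begin{equation}\label{eq:w}
w'=-\ve u^{\ve}\quad\text{on }(0,\pi_p/2),\qquad w(0)=1,\quad w(\pi_p/2)=0 .
\end{equation}
For $\alpha\in(0,1]$ set $F_{p,\alpha}:=\operatorname{sign}(S_{p,1})|S_{p,1}|^{\alpha}$.
We first recall the duality formula.

\begin{lemma}\label{lem:duality}
If $p\in(1,2]$, then $C_{p',1}(x)=F_{p,\ve}(\frac12-x)$ for all $x\in\R$.
\end{lemma}

\begin{proof}
On $[0,\pi_{p'}/2]$ let $v:=\sin_{p'}$ and $W:=(v')^{p'-1}=(1-v^{p'})^{1/p}$.
By \eqref{eq:w} for the exponent $p'$,
\[
W'=-(p'-1)v^{p'-1}=-(p'-1)(1-W^p)^{1/p}.
\]
Since $W$ decreases strictly from $1$ to $0$, separation of variables gives $(p'-1)\pi_{p'}=\pi_p$ and $W(\pi_{p'}x)=S_{p,1}(\frac12-x)$.
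As $v'=W^{p-1}$, the formula holds on $[0,\frac12]$.
Both sides are even about $0$ and odd about $\frac12$, so it holds on $\R$.
\end{proof}

Equation \eqref{eq:w} also determines the boundary layer.

\begin{lemma}\label{lem:layer}
If $p\in(1,2]$, then for $y\geq0$,
\begin{equation}\label{eq:layer}
u(y)\geq\tfrac12\min\{y,1\},\qquad u'(y)\leq2e^{-y/2},\qquad \int_0^\infty|u'(t)-e^{-t}|\,dt\leq2\ve .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:w} and $u\leq1$ we get $w\geq1-\ve y$.
In particular $\pi_p/2\geq1/\ve$, and
\[
u'(y)\geq\rho(y):=(1-\ve y)_+^{1/\ve}\qquad(y\geq0).
\]
Both $u'$ and $e^{-y}$ have integral $1$ and dominate $\rho$, whose integral is $1/(1+\ve)$.
This proves the third estimate.
The first follows from Bernoulli's inequality $\rho\geq(1-y)_+$.
Finally, for $y\leq\pi_p/2$,
\[
u'=w^{1/\ve}\leq\exp\Big(-\int_0^yu^\ve\Big)\leq\exp\Big(-\int_0^yu\Big)\leq e^{1/4-y/2},
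\]
while $u'=0$ for larger $y$.
\end{proof}

\subsection{Fourier coefficients}

By symmetry, the sine series of $F_{p,\alpha}$ contains only odd frequencies.
Integrating by parts on $[0,\frac12]$ and substituting $y=\pi_px$, we obtain
\begin{equation}\label{eq:series}
F_{p,\alpha}(x)=\frac4\pi\sum_{n\text{ odd}}\frac{\Phi_{p,\alpha}(n/N)}{n}\sin(n\pi x),\qquad
\Phi_{p,\alpha}(\xi):=\int_0^\infty(u^\alpha)'\cos(\xi y)\,dy .
\end{equation}
The function $(u^\alpha)'$ is nonnegative and nonincreasing, hence a superposition of indicator functions of intervals $(0,t)$.
Since $|\sin(\xi t)|/\xi\leq\min\{t,1/\xi\}$, it follows that
\begin{equation}\label{eq:decay}
|\Phi_{p,\alpha}(\xi)|\leq u(1/\xi)^\alpha\leq\xi^{-\alpha}.
\end{equation}
Thus the coefficients in \eqref{eq:series} are absolutely summable for every $p>1$.

The case $\alpha=1$ corresponds to the $p$-sine function.

\begin{proposition}\label{prop:sine-kernel}
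Let $\phi(\xi):=1/(1+\xi^2)$. Then, as $p\downarrow1$,
\[
\sum_{n\geq1}\frac{|\Phi_{p,1}(n/N)-\phi(n/N)|}{n}\ll\frac{\log N}{N}.
\]
\end{proposition}

\begin{proof}
We have $\phi(\xi)=\int_0^\infty e^{-y}\cos(\xi y)\,dy$.
Hence \eqref{eq:layer} and \eqref{eq:decay} give $|\Phi_{p,1}-\phi|\leq\min\{2\ve,2/\xi\}$.
Use the first bound for $n\leq N^2$ and the second for $n>N^2$.
\end{proof}

The case $\alpha=\ve$ corresponds to the $p'$-cosine function.
Here $\Phi_{p,\ve}$ tends to a constant, and the relevant information lies in its derivative.

\begin{proposition}\label{prop:cosine-kernel}
For $p\in(1,2]$ let $\Psi_\ve:=-\ve^{-1}\Phi_{p,\ve}'$.
Then $\Psi_\ve(\xi)\ll\min\{1,1/\xi\}$ uniformly in $\ve$.
As $\ve\to0$, the functions $\Psi_\ve$ converge uniformly to a continuous function $\Psi_0$, and $\xi\Psi_0(\xi)\to1$ as $\xi\to\infty$.
\end{proposition}

\begin{proof}
We have
\[
\Psi_\ve(\xi)=\int_0^\infty\kappa_\ve(y)\sin(\xi y)\,dy,\qquad \kappa_\ve:=Au',\quad A:=\frac yu\,u^\ve .
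\]
By concavity $A$ is nondecreasing.
Also $A(0+)=0$, and $A\leq2(1+y)$ by \eqref{eq:layer}.
Hence $0\leq\kappa_\ve\leq4(1+y)e^{-y/2}$, which gives $\Psi_\ve\ll1$.
Moreover $\kappa_\ve$ vanishes at $0$ and at infinity, and its total variation is at most
\[
\int u'\,dA+\int A\,d(-u')=2\int A\,d(-u')\leq4\int(1+y)\,d(-u')=8 .
\]
Therefore $|\Psi_\ve(\xi)|\leq8/\xi$.

By \eqref{eq:layer}, $A\to y/(1-e^{-y})$ pointwise and $(1+y)(u'-e^{-y})\to0$ in $L^1(0,\infty)$.
Consequently $\kappa_\ve\to\kappa_0:=y/(e^y-1)$ in $L^1$, and $\Psi_\ve$ converges uniformly to the sine transform $\Psi_0$ of $\kappa_0$.
Finally, $\xi\Psi_0(\xi)=1+\int_0^\infty\kappa_0'\cos(\xi y)\,dy\to1$ by the Riemann--Lebesgue lemma.
\end{proof}

\section{Dilated systems and Dirichlet series}\label{sect:dirichlet}

The material of this section is essentially known, cf.\ \cite{HLS,HW}.
We include proofs because we need continuous annihilators and the whole Sobolev scale.

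Let $\X$ be the set of completely multiplicative functions $\chi:\N\to\C$ with $\chi(1)=1$, $\chi(2)=0$, and $|\chi|\leq1$.
Such a function is specified by arbitrary values in the closed unit disc at the odd primes.

\begin{definition}[Profile and threshold]
A \emph{profile} is a function $F(x)=\sum_{n\text{ odd}}c_n\sin(n\pi x)$ with $c_n\in\R$, $c_1\neq0$, and $\sum|c_n|<\infty$.
For $\re z\geq0$ and $\chi\in\X$ we set
\[
D_F(z,\chi):=\sum_{n\text{ odd}}c_n\chi(n)n^{-z}.
\]
The \emph{threshold} $\sigma[F]$ is the supremum of $\re z$ over all zeros $(z,\chi)$ of $D_F$.
If there are no zeros, we put $\sigma[F]:=0$.
\end{definition}

The threshold is finite, since $D_F\to c_1$ uniformly as $\re z\to\infty$.
It does not change when $F$ is multiplied by a nonzero constant.
Note also that $\chi(n)n^{-z}$ belongs to $\X$ whenever $\chi\in\X$ and $\re z\geq0$.
Hence for $\sigma\geq0$,
\begin{equation}\label{eq:one-abscissa}
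D_F(\sigma,\chi)\neq0\ \text{ for all }\chi\in\X\quad\Longrightarrow\quad\sigma[F]\leq\sigma .
\end{equation}

\begin{proposition}\label{prop:dichotomy}
Let $F$ be a profile.
\begin{itemize}
\item[(i)] If $0\leq s<\sigma[F]$, then there is $\psi\in\X$ such that
\begin{equation}\label{eq:psi}
\sum_n n^s|\psi(n)|<\infty,\qquad\sum_{n\text{ odd}}c_n\psi(n)=0 .
\end{equation}
The functions $g_j(x):=\re\sum_n\psi(n)\sin(2^jn\pi x)$, $j\geq0$, are continuous, belong to $H^s$, are linearly independent, and are orthogonal on $(0,1)$ to $F(mx)$ for all $m\geq1$.
\item[(ii)] If $s>\sigma[F]$, then $\{m^sF(mx)\}_{m\geq1}$ is a Riesz basis of $H^{-s}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Choose $\chi\in\X$ such that $D_F(\cdot,\chi)$ has a zero in $\re z>s$.
This function is not identically zero, as $c_1\neq0$.
Let $\chi_R\in\X$ agree with $\chi$ at the primes $\ell\leq R$ and vanish at the other primes.
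Then $D_F(\cdot,\chi_R)\to D_F(\cdot,\chi)$ uniformly as $R\to\infty$.
By Hurwitz's theorem, $D_F(z_0,\chi_R)=0$ for some $R$ and some $z_0$ with $\re z_0>s$.
The function $\psi(n):=\chi_R(n)n^{-z_0}$ satisfies \eqref{eq:psi}, because
\[
\sum_nn^s|\psi(n)|\leq\prod_{\ell\leq R}(1-\ell^{\,s-\re z_0})^{-1}.
\]
Thus $g_j$ is continuous and lies in $H^s$.
The $g_j$ are nonzero and involve disjoint sets of frequencies, so they are independent.
Write $m=2^am_1$ with $m_1$ odd.
Then $\int_0^1g_j(x)F(mx)\,dx$ vanishes if $a\neq j$, and for $a=j$ it equals
\[
\frac12\re\sum_{n\text{ odd}}c_n\psi(m_1n)=\frac12\re\Big(\psi(m_1)\sum_{n\text{ odd}}c_n\psi(n)\Big)=0 .
\]

(ii) The functions $e_m:=m^s\sin(m\pi x)$ form an orthonormal basis of $H^{-s}$, and $V_ne_m:=e_{nm}$ defines isometries with $V_nV_{n'}=V_{nn'}$.
We have $m^sF(mx)=Be_m$, where $B:=\sum c_nn^{-s}V_n$.
Consider the Banach algebra of summable sequences on the odd integers, with Dirichlet convolution.
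Its characters are the maps $(b_n)\mapsto\sum b_n\chi(n)$ with $\chi\in\X$.
None of them vanishes at $(c_nn^{-s})$, so by Gelfand's theorem this element has an inverse $(b_n)$.
Then $\sum b_nV_n$ is a bounded inverse of $B$.
\end{proof}

\section{The optimal threshold}\label{sect:threshold}

Here we determine the threshold of a smoothed square wave.
Theorems \ref{thm:sine}, \ref{thm:threshold}, and \ref{thm:jacobi} will follow at the end of the section.

\begin{definition}[Admissible kernel]
A real function $\phi\in C^1([0,\infty))$ is \emph{admissible} if
\[
\phi(0)=1,\qquad\phi(\infty)=0,\qquad\phi'(\xi)\ll\min\{\xi,\xi^{-3}\},
\]
and if its Mellin transform $\widetilde\phi(z):=\int_0^\infty\phi(\xi)\xi^{z-1}d\xi$, defined for $0<\re z<2$, has a nonzero limit as $z\to i$.
\end{definition}

For large $N$ we abbreviate
\[
\Lambda:=\log N,\qquad\delta:=\frac{\log\Lambda}{\Lambda},\qquad\text{so that}\quad N^\delta=\Lambda,\quad\delta^{-1}\leq\Lambda .
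\]

\begin{theorem}\label{thm:general}
Let $\phi$ be admissible.
Then $\sigma[F]=(\frac4\pi-1+o(1))\,\delta$ as $N\to\infty$, uniformly for all profiles $F$ satisfying
\begin{equation}\label{eq:close}
\sum_{n\text{ odd}}\Big|c_n-\frac{\phi(n/N)}{n}\Big|\leq N^{-1/2}.
\end{equation}
\end{theorem}

We prepare some notation.
For $\re z>0$, $x>0$, and $\chi\in\X$ let
\begin{align*}
L(z,\chi)&:=\sum_n\frac{\chi(n)}{n^{1+z}}=\prod_\ell\Big(1-\frac{\chi(\ell)}{\ell^{1+z}}\Big)^{-1},\\
T(x;z,\chi)&:=\sum_n\frac{\chi(n)}{n^{1+z}}\,\phi\Big(\frac nx\Big),\qquad
M_\chi(x):=\sum_{n\leq x}\frac{\chi(n)}{n}.
\end{align*}
Writing $\sigma=\re z$, we deduce from the Euler product and \eqref{eq:close} that
\begin{equation}\label{eq:basic}
|L(z,\chi)|\geq\frac1{\zeta(1+\sigma)}\geq\frac{\sigma}{1+\sigma},\qquad|D_F(z,\chi)-T(N;z,\chi)|\leq N^{-1/2}.
\end{equation}
Since $\phi(\xi)\ll\min\{1,\xi^{-2}\}$ and $\phi(\xi)-1\ll\min\{\xi^2,1\}$, we also have
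\begin{equation}\label{eq:crude}
\sum|c_n|\ll\Lambda,\qquad T(N;z,\chi)-L(z,\chi)\ll\frac{N^{-\sigma}}{\sigma}\quad(0<\sigma\leq1).
\end{equation}
In this section the implied constants never depend on $N$, $F$, or $\chi$.

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
Let $\frac4\pi-1<c\leq1$. Under \eqref{eq:close}, $\sigma[F]\leq c\delta$ for all large $N$.
\end{lemma}

\begin{proof}
Let $\sigma:=c\delta$, $\chi\in\X$, $L:=L(\sigma,\chi)$, and $k(\xi):=\xi^{-\sigma}(\phi(\xi)-1)$.
By partial summation,
\[
T(N;\sigma,\chi)-L=N^{-\sigma}\sum_n\frac{\chi(n)}{n}\,k\Big(\frac nN\Big)=-\Lambda^{-c}\int_0^\infty M_\chi(N\xi)\,k'(\xi)\,d\xi .
\]
Here $k'(\xi)\ll1$ for $\xi\leq1$, and $k'(\xi)\ll\sigma\xi^{-1-\sigma}+\xi^{-3}$ for $\xi\geq1$.
In particular,
\[
\int_0^\infty(1+\sigma\log_+\xi)\,|k'(\xi)|\,d\xi\ll1 .
\]
For $\xi\leq N^{-1/2}$ we use $M_\chi(N\xi)\ll\Lambda$.
For $\xi>N^{-1/2}$ we have $\sigma\log(N\xi)\geq1$, so Theorem \ref{thm:MV} gives
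\[
M_\chi(N\xi)\ll|L|\big(\sigma^{1-4/\pi}+\sigma\Lambda+\sigma\log_+\xi\big)\ll|L|\big(\Lambda^{4/\pi-1}+\sigma\log_+\xi\big).
\]
Together with \eqref{eq:basic} this yields
\[
D_F(\sigma,\chi)-L\ll|L|\,\Lambda^{4/\pi-1-c}+\Lambda N^{-1/2}=o(|L|).
\]
Hence $D_F(\sigma,\chi)\neq0$, and \eqref{eq:one-abscissa} applies.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
Let $0<c<\frac4\pi-1$. Under \eqref{eq:close}, $\sigma[F]>c\delta$ for all large $N$.
\end{lemma}

\begin{proof}
Fix $c<a<b<\frac4\pi-1$ and put $\sigma:=b\delta$.
Suppose that $D_F(z,\chi)\neq0$ whenever $\re z>c\delta$ and $\chi\in\X$.
We show that this is impossible for large $N$.

\textbf{Step 1} (\textsl{Comparison with the Euler product})\textbf{.}
We claim that
\begin{equation}\label{eq:comparison}
|T(N;\sigma,\chi)|\leq3|L(\sigma,\chi)|\qquad\text{for all }\chi\in\X .
\end{equation}
The function $G:=D_F(\cdot,\chi)/L(\cdot,\chi)$ is holomorphic and has no zeros in $\re z>c\delta$.
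By \eqref{eq:basic} and \eqref{eq:crude}, $G\ll\Lambda^2$ in this half-plane, and $G-1\ll\Lambda^{-2}$ on the line $\re z=4\delta$.
Hence a suitable branch $H$ of $\log G$ satisfies
\[
\re H\leq3\log\Lambda\quad\text{for }\re z>c\delta,\qquad H\ll\Lambda^{-2}\quad\text{for }\re z=4\delta .
\]
Apply the Borel--Carath\'eodory inequality to the discs of radii $(4-a)\delta<(4-c)\delta$ centered at the points of that line.
It gives $H\ll\log\Lambda$ in the strip $a\delta\leq\re z\leq4\delta$.
By the three lines theorem,
\[
H(\sigma)\ll(\log\Lambda)^{1-\theta}\Lambda^{-2\theta},\qquad\theta:=\frac{b-a}{4-a}>0 .
\]
Thus $|G(\sigma)|\leq2$ for large $N$, and \eqref{eq:comparison} follows from \eqref{eq:basic}.

\textbf{Step 2} (\textsl{Variation at large primes})\textbf{.}
Let $y:=\sqrt N$.
Define $\chi_0\in\X$ by $\chi_0(\ell):=0$ for $\ell>y$, and by
\begin{equation}\label{eq:phases}
|\chi_0(\ell)|=1,\qquad\chi_0(\ell)(\ell^{-i}-1)=|\ell^{-i}-1|\qquad\text{for }2<\ell\leq y .
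\end{equation}
Write $U(x):=T(x;\sigma,\chi_0)$ and $L_0:=|L(\sigma,\chi_0)|$.
By \eqref{eq:basic}, $\Lambda L_0\gg1$.
For $y<\ell\leq N$ choose $\omega_\ell$ of modulus one with $\omega_\ell U(N/\ell)=|U(N/\ell)|$.
For $|\tau|\leq1$ let $\chi_\tau\in\X$ take the value $\tau\omega_\ell$ at these primes and agree with $\chi_0$ at all others.

Since $\sum_{y<\ell\leq N}1/\ell\ll1$, the Euler product gives $L(\sigma,\chi_\tau)\ll L_0$.
Therefore, by \eqref{eq:comparison}, the power series $\tau\mapsto T(N;\sigma,\chi_\tau)$ is $O(L_0)$ on the unit disc.
Its linear term comes from the integers with exactly one prime factor in $(y,N]$, counted with multiplicity.
Cauchy's estimate for this term reads
\[
\sum_{y<\ell\leq N}\frac{|U(N/\ell)|}{\ell^{1+\sigma}}\ll L_0,
\qquad\text{whence}\qquad
\sum_{y<\ell\leq N}\frac{\log\ell}{\ell}\,|U(N/\ell)|\ll\Lambda^{1+b}L_0 .
\]
We have $U(x)\ll1/\sigma\ll\Lambda$ for all $x>0$, and
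\[
xU'(x)\ll\sum_n\frac1n\min\Big\{\frac{n^2}{x^2},\frac{x^2}{n^2}\Big\}\ll1\qquad(x\geq1).
\]
So the supremum and the total variation of $|U|$ on $[1,y]$ are $O(\Lambda)$.
By \eqref{eq:prime-sum} we conclude that
\begin{equation}\label{eq:L1}
\int_1^y|U(x)|\,\frac{dx}{x}\ll\Lambda^{1+b}L_0+\Lambda^{-1}\ll\Lambda^{1+b}L_0 .
\end{equation}

\textbf{Step 3} (\textsl{Mellin transform})\textbf{.}
Let $z:=6\delta+i$.
Termwise integration gives
\[
\int_0^\infty U(x)\,x^{-z}\,\frac{dx}{x}=\widetilde\phi(z)\,L(\sigma+z,\chi_0).
\]
The range $x<1$ contributes $O(1)$, since $U(x)\ll x^2$ there.
The range $x>y$ contributes $O(\Lambda\delta^{-1}y^{-6\delta})=O(\Lambda^{-1})$.
By admissibility, $|\widetilde\phi(z)|\gg1$.
Hence \eqref{eq:L1} implies
\begin{equation}\label{eq:ratio}
|L(\sigma+z,\chi_0)|\ll\Lambda^{1+b}L_0 .
\end{equation}

\textbf{Step 4} (\textsl{Contradiction})\textbf{.}
By the Euler product,
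\[
\log\frac{|L(\sigma+z,\chi_0)|}{L_0}=\re\sum_{2<\ell\leq y}\frac{\chi_0(\ell)}{\ell}\big(\ell^{-\sigma-z}-\ell^{-\sigma}\big)+O(1).
\]
The primes with $\log\ell>1/\delta$ contribute $O(\log(\delta\Lambda))=O(\log\log\Lambda)$.
For the remaining primes, $\ell^{-\sigma-z}-\ell^{-\sigma}=\ell^{-i}-1+O(\delta\log\ell)$, and the error terms add up to $O(1)$ by \eqref{eq:PNT}.
Using \eqref{eq:phases} and \eqref{eq:four-over-pi}, we obtain
\[
\log\frac{|L(\sigma+z,\chi_0)|}{L_0}=\frac4\pi\log\frac1\delta+O(\log\log\Lambda)=\Big(\frac4\pi+o(1)\Big)\log\Lambda .
\]
Since $1+b<4/\pi$, this contradicts \eqref{eq:ratio} for large $N$.
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} together prove Theorem \ref{thm:general}.

\subsection{Eigenfunctions and elliptic functions}

\begin{proof}[Proof of Theorems \ref{thm:sine} and \ref{thm:threshold}]
The function $S_{p,1}=F_{p,1}$ is a profile by \eqref{eq:series} and \eqref{eq:decay}; its first coefficient is positive because $S_{p,1}>0$ on $(0,1)$.
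Also $S_{p,n}(x)=S_{p,1}(nx)$.
Set $\sigma(p):=\sigma[S_{p,1}]$.
Assertions (i) and (ii) of Theorem \ref{thm:threshold} then follow from Proposition \ref{prop:dichotomy}.

The kernel $\phi(\xi)=1/(1+\xi^2)$ is admissible, since $\widetilde\phi(z)=\frac{\pi}{2\sin(\pi z/2)}$.
By Proposition \ref{prop:sine-kernel}, the profile $\frac\pi4S_{p,1}$ satisfies \eqref{eq:close} with $N=\pi_p/\pi$ for $p$ near $1$.
As $\log N=\log\frac1{p-1}+O(1)$, Theorem \ref{thm:general} gives \eqref{eq:asymptotic}.
In particular $\sigma(p)>0$ for all $p$ near $1$, and Theorem \ref{thm:sine} is the case $s=0$ of (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
Let $K:=K(q)$, $K':=K(\sqrt{1-q^2})$, and $N:=2K/(\pi K')$.
Then $N\to\infty$ as $q\uparrow1$.
The classical Fourier expansion \cite[Section 22.6]{WW} can be written as
\[
\sn(2Kx,q)=\frac{\pi N}{qK}\sum_{n\text{ odd}}\frac{\phi(n/N)}{n}\sin(n\pi x),\qquad\phi(\xi):=\frac{\xi}{\sinh\xi}.
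\]
Here $\widetilde\phi(z)=2(1-2^{-1-z})\Gamma(1+z)\zeta(1+z)$.
Since $\zeta(1+i)\neq0$, the kernel is admissible.
Now apply Theorem \ref{thm:general} and Proposition \ref{prop:dichotomy} (i) with $s=0$.
\end{proof}

\section{$p$-Cosine functions}\label{sect:cosine}

By Lemma \ref{lem:duality}, the cosine function of large exponent $p'$ is a translate of $F_{p,\ve}$, where $\ve=p-1$ is small.
Theorem \ref{thm:general} does not apply to this profile, because its power singularity at the origin makes $\Phi_{p,\ve}$ decay very slowly.
Instead we start from a multiplicative function at which the Dirichlet series nearly vanishes, and then perturb it.

Define $\eta\in\X$ by $\eta(3):=i$ and $\eta(\ell):=-1$ for $\ell\geq5$, and write $M:=M_\eta$.
Comparing Euler factors, we see that $\eta=\lambda*h_0$, where $\lambda$ is Liouville's function, $*$ is Dirichlet convolution, and $h_0$ is supported on the integers $2^a3^b$ with $|h_0|\leq2$.
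Splitting the convolution at $\sqrt x$ and using \eqref{eq:PNT}, we get
\begin{equation}\label{eq:M}
M(x)\ll(\log2x)^{-3}\qquad(x\geq1).
\end{equation}
Moreover,
\[
L(z,\eta)=\frac{\zeta(2+2z)}{\zeta(1+z)}\,(1+2^{-1-z})\,\frac{1+3^{-1-z}}{1-i3^{-1-z}},
\]
and therefore
\begin{equation}\label{eq:M-mean}
\int_1^\infty M(t)\,\frac{dt}{t}=\lim_{z\downarrow0}\frac{L(z,\eta)}{z}\neq0 .
\end{equation}
With $\Psi_\ve$ as in Proposition \ref{prop:cosine-kernel}, define for $0\leq\ve\leq1$ and $x>0$
\begin{equation}\label{eq:E}
E_\ve(x):=\int_0^\infty M(x\xi)\Psi_\ve(\xi)\,d\xi=\int_1^\infty M(t)\,\frac tx\,\Psi_\ve\Big(\frac tx\Big)\frac{dt}{t}.
\end{equation}
For $\ve>0$, partial summation and \eqref{eq:decay} show that
\begin{equation}\label{eq:E-sum}
\sum_n\frac{\eta(n)}{n}\,\Phi_{p,\ve}\Big(\frac nx\Big)=\ve E_\ve(x).
\end{equation}

\begin{lemma}\label{lem:E}
The functions $E_\ve$ have the following properties.
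\begin{itemize}
\item[(i)] Uniformly in $\ve$, we have $E_\ve(x)\ll1$ for $x>0$, and $E_\ve(x)\ll(\log x)^{-2}$ for $x\geq2$.
\item[(ii)] $E_0$ is continuous, and $E_\ve\to E_0$ locally uniformly on $(0,\infty)$ as $\ve\to0$.
\item[(iii)] The values of $E_0$ span $\C$ as a real vector space.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound in (i) follows from \eqref{eq:M} and $\xi\Psi_\ve(\xi)\ll1$.
For the second, split the last integral in \eqref{eq:E} at $t=\sqrt x$.
The two parts are $O(x^{-1/2})$ and $O((\log x)^{-2})$, respectively.
Assertion (ii) follows from Proposition \ref{prop:cosine-kernel} and dominated convergence.

For (iii), suppose that $E_0=e^{i\theta}f$ with $f$ real-valued and $\theta\in\R$.
Since $\xi\Psi_0(\xi)\to1$, formula \eqref{eq:M-mean} shows that $f(x)$ has a nonzero limit as $x\to0$.
The function $M(x)-\frac i3M(x/3)$ is real, being the sum of $\eta(n)/n$ over the integers $n\leq x$ not divisible by $3$.
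Hence $E_0(x)-\frac i3E_0(x/3)$ is real, that is,
\[
3\sin\theta\,f(x)=\cos\theta\,f(x/3).
\]
Letting $x\to0$ we find $3\sin\theta=\cos\theta\neq0$, so that $f(x)=f(x/3)$.
Since $f(x)\to0$ as $x\to\infty$ by (i), this forces $f\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cosine-zero}
For all $p>1$ sufficiently close to $1$, we have $\sigma[F_{p,\ve}]>0$.
\end{proposition}

\begin{proof}
Write $F:=F_{p,\ve}$, which is a profile by \eqref{eq:series}, \eqref{eq:decay}, and its positivity on $(0,1)$.
Let $N:=\pi_p/\pi$ and $\Lambda:=\log N$.

\textbf{Step 1} (\textsl{Choice of a perturbation})\textbf{.}
By Lemma \ref{lem:E} there are disjoint compact intervals $I_1,I_2\subset(0,\infty)$ such that the numbers $\beta_j:=\int_{I_j}E_0(x)\,dx/x$ are linearly independent over $\R$.
Write $-\beta_1/\beta_2=re^{i\vartheta}$ with $r>0$ and $|\vartheta|<\pi$.
For small $\rho>0$, both
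\[
\tau_1:=\rho e^{-i\vartheta/2}\quad\text{and}\quad\tau_2:=\rho re^{i\vartheta/2}
\]
lie in the disc $\Delta:=\{|\tau-1|<1\}$, and $\beta_1\tau_1+\beta_2\tau_2=0$.
These choices are independent of $p$.

Let $P_j$ be the set of primes with $N/\ell\in I_j$; for large $N$ all of them exceed $3$.
For $\tau\in\overline\Delta$ let $\chi_\tau\in\X$ take the value $-1+\tau$ on $P_1$ and $-1+\tau_2$ on $P_2$, and agree with $\eta$ at all other primes.

\textbf{Step 2} (\textsl{Expansion})\textbf{.}
We have $\chi_\tau=\eta*h$, where $h$ is multiplicative, is supported on products of primes from $P:=P_1\cup P_2$, and satisfies
\[
h(\ell^j)=(1+\chi_\tau(\ell))\,\chi_\tau(\ell)^{j-1}\qquad(\ell\in P,\ j\geq1).
\]
By \eqref{eq:series}, \eqref{eq:E-sum}, and absolute convergence,
\[
\frac{\pi}{4\ve}D_F(0,\chi_\tau)=\sum_d\frac{h(d)}{d}\,E_\ve\Big(\frac Nd\Big).
\]
The term $d=1$ is $O(\Lambda^{-2})$ by Lemma \ref{lem:E} (i).
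Since $|h(\ell^j)|\leq2$ and $\sum_{\ell\in P}1/\ell\ll\Lambda^{-1}$, the composite $d$ also contribute $O(\Lambda^{-2})$.
For the primes, \eqref{eq:PNT} and Lemma \ref{lem:E} (ii) give
\[
\sum_{\ell\in P_j}\frac1\ell\,E_\ve\Big(\frac N\ell\Big)=\frac{\beta_j+o(1)}{\Lambda}.
\]
Consequently, uniformly for $\tau\in\overline\Delta$ as $p\downarrow1$,
\begin{equation}\label{eq:expansion}
\frac{\pi\Lambda}{4\ve}D_F(0,\chi_\tau)=\beta_1\tau+\beta_2\tau_2+o(1)=\beta_1(\tau-\tau_1)+o(1).
\end{equation}

\textbf{Step 3} (\textsl{Existence of a zero})\textbf{.}
Let $d_0>0$ be the minimum of $|\beta_1(\tau-\tau_1)|$ on $\partial\Delta$.
Fix any $p$ so close to $1$ that the error in \eqref{eq:expansion} is less than $d_0/2$.
Since the coefficients of $F$ are summable, there is $\sigma>0$ such that replacing $D_F(0,\chi_\tau)$ by $D_F(\sigma,\chi_\tau)$ changes the left-hand side by less than $d_0/2$ for all $\tau\in\overline\Delta$.
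The function $\tau\mapsto D_F(\sigma,\chi_\tau)$ is holomorphic in $\Delta$ and continuous on $\overline\Delta$.
By Rouch\'e's theorem it has a zero, and hence $\sigma[F]\geq\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cosine}]
\textbf{Case I} (\textsl{Exponents near $1$})\textbf{.}
Let $g$ be as in Theorem \ref{thm:sine}, and let $G$ be its primitive with mean zero on $(0,1)$.
Then $G$ is orthogonal to $C_{p,0}=1$.
For $n\geq1$ we have $n\pi_pC_{p,n}=S_{p,n}'$ and $S_{p,n}(0)=S_{p,n}(1)=0$, so
\[
n\pi_p\int_0^1G\,C_{p,n}\,dx=-\int_0^1g\,S_{p,n}\,dx=0 .
\]
The linear map $g\mapsto G$ is injective, which proves the assertion.

\textbf{Case II} (\textsl{Large exponents})\textbf{.}
Write the exponent as $p'$ with $p$ near $1$, and let $c_n$ be the sine coefficients of $F_{p,\ve}$.
By Lemma \ref{lem:duality},
\[
C_{p',m}(x)=\sum_{n\text{ odd}}c_n\nu(n)\cos(mn\pi x),\qquad\nu(n):=\sin\frac{n\pi}{2}.
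\]
Note that $\nu\in\X$ and $\nu(n)^2=1$ for odd $n$.
By Propositions \ref{prop:cosine-zero} and \ref{prop:dichotomy} (i), there is $\psi\in\X$ satisfying \eqref{eq:psi} with $s=0$.
The functions
\[
G_j(x):=\re\sum_n\nu(n)\psi(n)\cos(2^jn\pi x),\qquad j\geq0,
\]
are continuous, linearly independent, and of mean zero.
Let $m=2^am_1$ with $m_1$ odd.
Then $\int_0^1G_jC_{p',m}\,dx$ vanishes if $a\neq j$, and for $a=j$ it equals
\[
\frac12\re\Big(\nu(m_1)\psi(m_1)\sum_{n\text{ odd}}c_n\psi(n)\Big)=0 .
\]
This finishes the proof.
\end{proof}

\appendix

\section{Tools from multiplicative number theory}\label{sect:tools}

We use the prime number theorem in the following two forms, which are weaker than the classical error terms in \cite[Chapter 6]{MV07}.
There is a constant $B_0$ such that for $t\geq2$,
\begin{equation}\label{eq:PNT}
\sum_{\ell\leq t}\frac{\log\ell}{\ell}=\log t+B_0+O\big((\log t)^{-2}\big),\qquad
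\sum_{n\leq t}\frac{\lambda(n)}{n}\ll(\log t)^{-3}.
\end{equation}
Here $\lambda$ is the completely multiplicative function equal to $-1$ at every prime.

Let $f$ be a Lipschitz function on $[y,N]$, where $2\leq y<N$.
Partial summation in the first formula gives
\begin{equation}\label{eq:prime-sum}
\sum_{y<\ell\leq N}\frac{\log\ell}{\ell}f(\ell)=\int_y^Nf(t)\,\frac{dt}{t}+O\Big(\frac{\sup|f|+\operatorname{Var}f}{(\log y)^2}\Big).
\end{equation}
The function $|e^{-iv}-1|=2|\sin(v/2)|$ is Lipschitz and periodic with mean $4/\pi$.
So the same partial summation also gives
\begin{equation}\label{eq:four-over-pi}
\sum_{\ell\leq t}\frac{|\ell^{-i}-1|}{\ell}=\int_{\log2}^{\log t}\frac{|e^{-iv}-1|}{v}\,dv+O(1)=\frac4\pi\log\log t+O(1).
\end{equation}

The last result is needed only for Lemma \ref{lem:upper}.
None of the incompleteness statements depends on it.

\begin{theorem}[Montgomery--Vaughan \cite{MV01}]\label{thm:MV}
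There is an absolute constant $C$ with the following property.
If $\chi$ is completely multiplicative with $|\chi|\leq1$, and if $x\geq3$ and $1/\log x\leq\sigma\leq1$, then
\[
\Big|\sum_{n\leq x}\frac{\chi(n)}{n}\Big|\leq C\,\Big|\sum_{n\geq1}\frac{\chi(n)}{n^{1+\sigma}}\Big|\;\sigma\big(\sigma^{-4/\pi}+\log x\big).
\]
\end{theorem}

\end{document}
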